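\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\oX}{\overline X}

\begin{document}
\title{Holomorphic curve formulas for cobordism maps\\ on periodic Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Chen defined cobordism maps on periodic Floer homology by Seiberg--Witten theory and, for certain Lefschetz fibrations, by counting holomorphic curves. He identified the two under a monotonicity hypothesis. We remove this hypothesis. We also show that, after a $C^0$-small deformation of the boundary, the Seiberg--Witten map of every relatively minimal Lefschetz fibration is the mod $2$ count of holomorphic currents of ECH index zero. This includes fibrations over the disk. The same formula holds for an arbitrary symplectic cobordism, in each relative class that involves no multiply covered tori or exceptional spheres. Multiply covered planes are allowed, and we determine their contribution from the chain map equation.
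\end{abstract}

\section{Introduction}

Let $Y$ be the mapping torus of an area preserving diffeomorphism of a closed surface $\Sigma$. Hutchings' periodic Floer homology (PFH) \cite{H1} is generated by finite collections of periodic orbits in $Y$, and its differential counts holomorphic currents of ECH index one in $\R\times Y$. Lee and Taubes \cite{LT} identified it with a version of Seiberg--Witten Floer cohomology.

A symplectic cobordism $X$ between two mapping tori ought to induce a map that counts currents of ECH index zero. The obstacle is that multiple covers can have negative index \cite[\S5.5]{H3}. Following Hutchings and Taubes \cite{HT}, Chen \cite{C1} defined a map $HP_{sw}$ for every $X$ by Seiberg--Witten theory. He also defined a map $HP$ by counting curves, when $X$ is a Lefschetz fibration without separating singular fibers that satisfies a condition $(\spadesuit)$. This condition can be arranged by a small deformation of the boundary, unless the base is a disk.

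Chen's comparison of the two maps \cite[Theorem 3]{C1} leaves three gaps.
\begin{itemize}
\item Over a base of positive genus it requires monotonicity. In the remark following that theorem, Chen predicts that this is unnecessary.
\item It concerns compatible almost complex structures, whereas $HP$ is defined in \cite[Theorem 2]{C1} with structures that make the projection holomorphic. The latter are in general only tame.
\item It does not cover fibrations over the disk, or cobordisms that are not fibrations.
\end{itemize}

This paper addresses all three. First, we introduce a boundary condition, called \emph{split}, which can always be reached by a $C^0$-small deformation. For an arbitrary symplectic cobordism with split ends we compute the coefficients of the Seiberg--Witten chain map by counting currents (Theorem \ref{T1}). Secondly, we show that for Lefschetz fibrations over any base this computes the whole map (Theorem \ref{T2}). Finally, we prove that $HP=HP_{sw}$ under the hypotheses with which Chen defined $HP$ (Theorem \ref{T3}).

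The main new difficulty is that index zero currents can contain multiply covered planes. We handle them without further analysis of the Seiberg--Witten equations. In a split boundary, each elliptic orbit belongs to a long row of parallel elliptic orbits, joined by hyperbolic ones. A plane at one orbit of the row forces a parallel plane at each of the others. The chain map equation then shows that moving one sheet of a multiple plane to the next orbit does not change the Seiberg--Witten coefficient. After finitely many moves the current is embedded, and the correspondence for embedded curves from \cite{C1} applies.

Let us describe the closest earlier work. Hutchings \cite{H4} found that elliptic orbits with small rotation number of a suitable sign control the index of multiple covers. Gerig \cite{G1,G2} applied this to the complement of the zero set of a near-symplectic form. He arranged that the short Reeb orbits on $S^1\times S^2$ are of this kind or positive hyperbolic, isolated the multiply covered ``special planes'', and computed their Seiberg--Witten contribution analytically. Our Section \ref{S6} follows their index computations. Chen \cite{C2} defined and computed a curve count for the elementary Lefschetz fibration over the disk. He remarked there, without a detailed proof, that Gerig's analysis carries over to identify it with $HP_{sw}$. Rooney \cite{R} constructed ECH chain maps for exact cobordisms whose short orbits are all hyperbolic, by counting curves together with certain buildings.

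\section{Preliminaries}

\subsection{Surface fibrations and periodic orbits}

Let $\pi:Y\to\R/\Z$ be a fibration whose fiber $\Sigma$ is a closed connected oriented surface of genus $g$. We write $t$ for the coordinate on the base. A $2$-form $\omega$ on $Y$ is \emph{admissible} if it is closed and positive on the fibers. Its Reeb field $R$ satisfies $\omega(R,\cdot)=0$ and $dt(R)=1$. The period of a closed orbit of $R$ is an integer, called its \emph{degree}.

We fix an integer $Q>g$ and assume that the orbits of degree at most $Q$ are nondegenerate. A simple elliptic orbit of degree $q$ is \emph{$Q$-negative} if its rotation number lies in $(-q/Q,0)$ modulo $1$. It is \emph{$Q$-positive} if the rotation number lies in $(0,q/Q)$ modulo $1$.

An \emph{orbit set} is a finite set of simple orbits with positive multiplicities. It is \emph{admissible} if its hyperbolic orbits have multiplicity one. All orbit sets below have total degree at most $Q$.

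\subsection{Symplectic cobordisms and Lefschetz fibrations}

A \emph{symplectic cobordism} from $(Y_+,\omega_+)$ to $(Y_-,\omega_-)$ is a compact connected symplectic manifold $(X,\Omega_X)$ with $\partial X=Y_+\sqcup(-Y_-)$ and $\Omega_X|_{Y_\pm}=\omega_\pm$. One of $Y_\pm$ may be empty, but not both. Near the boundary $\Omega_X=\omega_\pm+ds\wedge dt$, and adding cylindrical ends gives the completion $\oX$. We denote the fibers of $Y_\pm$ by $\Sigma_\pm$. As in \cite{C1}, we fix classes $\Gamma_\pm\in H_1(Y_\pm)$ whose degrees satisfy
\[
g<d_\pm:=\Gamma_\pm\cdot[\Sigma_\pm]\le Q
\]
on each nonempty end.

A \emph{fiberwise symplectic cobordism} is a Lefschetz fibration $\pi_X:X\to B$ extending $\pi_\pm$, together with a closed $2$-form $\omega_X$. This form is positive on the fibers, K\"ahler near the critical points, and equal to $\omega_\pm$ near the boundary. Each fiber contains at most one critical point. The symplectic form is $\Omega_X=\omega_X+\pi_X^*\omega_B$ for a large area form $\omega_B$; see \cite[\S2.2]{C1}. We fix a complex structure on the completion $\overline B$ that is standard on the ends.

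\subsection{Almost complex structures}\label{S23}

On $\R\times Y_\pm$ we use $\R$-invariant structures $J_\pm$ that send $\partial_s$ to $R$, preserve the tangent spaces of the fibers, and are compatible with $\omega_\pm$ on them. Every structure $J$ on $\oX$ agrees with $J_\pm$ on the ends and near $\partial X$. Let $\J_{comp}(X,\Omega_X)$ be the set of those compatible with $\Omega_X$. On a fiberwise symplectic cobordism, $J$ is \emph{adapted} if $\pi_X$ is holomorphic, $J$ is compatible with $\omega_X$ on the fibers, and $J$ is standard near the critical points.

We call $J$ \emph{generic} if the following hold, as in \cite[\S4.4]{C1}.
\begin{itemize}
\item $J_\pm$ are generic in the sense of \cite{LT}.
\item Every simple irreducible curve other than a smooth fiber is Fredholm regular. For adapted $J$, the singular fibers are also excepted.
\item The ends of embedded index zero curves satisfy the nondegeneracy and non-overlapping conditions J.1--J.3 of \cite{C1}.
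\end{itemize}
For generic $J_\pm$, the last two conditions can be achieved in $\J_{comp}$ by a small perturbation supported in any open set that meets all the curves in question. This is the usual Sard--Smale argument, with exponential weights for the conditions on the ends. It only requires that a cokernel element vanishing on an open set is zero.

\subsection{Holomorphic currents and coefficients}

A \emph{holomorphic current} is a finite sum $\cC=\sum d_aC_a$ of distinct simple irreducible curves, with multiplicities $d_a\ge1$. A current in $\oX$ from $\alpha_+$ to $\alpha_-$ has a relative class $Z\in H_2(X,\alpha_+,\alpha_-)$. We write $\M^J(Z)$, or $\M(Z)$, for the set of currents in the class $Z$. A \emph{broken current} consists of a current in $\oX$ and finitely many levels in $\R\times Y_\pm$, none of them $\R$-invariant, with matching orbit sets. It is \emph{unbroken} if there are no such levels.

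A current is \emph{embedded} if its components are embedded, pairwise disjoint, and of multiplicity one. A closed curve is \emph{vertical} if its class is a positive multiple of $[\Sigma_+]$ or $[\Sigma_-]$. An \emph{exceptional sphere} is an embedded sphere of square $-1$.

We work over $\Z/2$, with the complete local coefficient systems $\Lambda_P^\pm$ and the $X$-morphisms $\Lambda_X$ of \cite[\S2.6]{C1}. The basic example is the Novikov field, where $\Lambda_X(Z)$ is multiplication by the monomial whose exponent is the symplectic area of $Z$. For $\Gamma_X\in H_2(X,\partial X)$ with boundary $\Gamma_+-\Gamma_-$, the \emph{curve count} is
\begin{equation}\label{count}
\sum_{\alpha_\pm\ \mathrm{admissible}}\ \ \sum_{[Z]=\Gamma_X,\ I(Z)=0}\#_2\M^J(Z)\,\Lambda_X(Z).
\end{equation}
Here $I$ is the ECH index. Each current is counted once, whatever its multiplicities.

\section{Statement of the main results}

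We begin with the boundary condition.

\begin{definition}\label{Dsplit}
A \emph{chain} in $(Y,\omega,J)$ is a list $e_1,h_1,e_2,\dots,h_{Q-1},e_Q$ of distinct simple orbits of a common degree $q\le Q$, with the following properties.
\begin{enumerate}
\item They are circles $(\R/q\Z)\times\{\mathrm{pt}\}$ in an embedded solid torus $V=(\R/q\Z)\times D^2$ that meets no other simple orbit of degree at most $Q$.
\item In the product framing, each $h_i$ is hyperbolic with Conley--Zehnder index $0$, and each $e_i$ is elliptic with rotation number in $(-q/Q,0)$.
\item There are holomorphic cylinders $c_i^-$ from $h_i$ to $e_i$ and $c_i^+$ from $h_i$ to $e_{i+1}$, in the classes of annuli in $V$.
\end{enumerate}
A positive end is \emph{split} if every simple orbit of degree at most $Q$ is positive hyperbolic or belongs to one of a family of disjoint chains. A negative end is \emph{split} if the substitution $(s,t)\mapsto(-s,-t)$ turns it into a split positive end. An empty end counts as split.
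\end{definition}

\begin{prop}\label{Psplit}
Let $(X,\Omega_X)$ be any symplectic cobordism. There are arbitrarily $C^1$-small functions $H_\pm$ on $Y_\pm$, and generic $J_\pm$, such that the ends $(Y_\pm,\ \omega_\pm+dH_\pm\wedge dt,\ J_\pm)$ are split. The new forms extend to a symplectic form on $X$ that differs from $\Omega_X$ by an exact form supported in a collar of $\partial X$. A fiberwise symplectic cobordism remains one.
\end{prop}

Let $\Phi(Z)\in\Z/2$ denote the coefficient of $\Lambda_X(Z)$ in Chen's Seiberg--Witten chain map, recalled in Theorem \ref{SW} below.

\begin{thm}\label{T1}
Let $(X,\Omega_X)$ be a symplectic cobordism with split ends, and let $J\in\J_{comp}(X,\Omega_X)$ be generic. Let $Z$ be a class between admissible orbit sets in the classes $\Gamma_\pm$, with $I(Z)=0$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $Z\cdot E\ge-1$ for every holomorphic exceptional sphere $E$;
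\item no current in $\M(Z)$ contains a multiply covered torus.
\end{enumerate}
Then $\M(Z)$ is finite and $\Phi(Z)=\#_2\M(Z)$.

In particular, suppose that $\Gamma_X\cdot E\ge-1$ for all symplectic exceptional spheres $E$, and that $\Gamma_X\cdot T\neq0$ for all embedded symplectic tori $T$ of square zero. Then \eqref{count} is a chain map and induces $HP_{sw}(X,\Omega_X,\Gamma_X,\Lambda_X)$.
\end{thm}

For Lefschetz fibrations the condition on tori disappears. Recall from \cite{C1} that a fiberwise symplectic cobordism satisfies $(\spadesuit)$ in each of the following cases.
\begin{enumerate}[label=$\spadesuit$.\arabic*]
\item $g(B)\ge2$.
\item $g(B)=1$, and the elliptic orbits of degree one are $Q$-negative in $Y_+$ and $Q$-positive in $Y_-$.
\item $B$ is an annulus, and the simple elliptic orbits of degree at most $Q$ are $Q$-negative in $Y_+$ and $Q$-positive in $Y_-$.
\end{enumerate}
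Choose a nonempty finite union $D$ of disjoint closed disks in the interior of $B$. We require that each critical value lies in the interior of one disk, and that no disk contains two. Let $\J_D\subset\J_{comp}(X,\Omega_X)$ consist of the structures for which $\pi_X$ is holomorphic over $\overline B\setminus\operatorname{int}D$.

\begin{thm}\label{T2}
Let $(X,\pi_X,\omega_X)$ be a fiberwise symplectic cobordism that has split ends or satisfies $(\spadesuit)$. Suppose that $\Gamma_X\cdot E\ge-1$ for each spherical component $E$ of a reducible fiber. Then $\J_D$ contains generic structures. For each of them, \eqref{count} is a chain map and induces $HP_{sw}(X,\Omega_X,\Gamma_X,\Lambda_X)$.
\end{thm}

No monotonicity is assumed, and separating fibers are allowed. If the fibration is relatively minimal, there is no condition on $\Gamma_X$. By Proposition \ref{Psplit}, the theorem applies to every fiberwise symplectic cobordism after a small deformation, including those over the disk.

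The last result concerns the map $HP(X,\Omega_X,J,\Lambda_X)$ of \cite[Theorem 2]{C1}. It is induced by the sum of the counts \eqref{count} over all $\Gamma_X$, for an adapted $J$.

\begin{thm}\label{T3}
Let $(X,\pi_X,\omega_X)$ satisfy $(\spadesuit)$ and have no separating singular fiber. Use any coefficients for which the boundaries form a closed subgroup of the chain complex of $Y_-$. Then for every generic adapted $J$,
\[
HP(X,\Omega_X,J,\Lambda_X)=HP_{sw}(X,\Omega_X,\Lambda_X),
\]
and likewise for each $\Gamma_X$ separately. In particular, the left side does not depend on $J$.
\end{thm}

\begin{remark}
The condition on coefficients holds for discrete modules. It holds over the Novikov field, because linear subspaces of a finite dimensional space are closed. It also holds over the Novikov completions of the group rings of finitely generated abelian groups, by \cite{U}.
\end{remark}

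\begin{remark}
We do not treat multiply covered tori in a general cobordism. Nor do we treat classes with $Z\cdot E\le-2$, which are also set aside in \cite{T1,G1}. In the cases not covered by \cite{C1}, we deduce that \eqref{count} is a chain map from its equality with the Seiberg--Witten map, so this deduction uses gauge theory. The only gauge-theoretic input is Theorem \ref{SW}.
\end{remark}

Section \ref{S4} collects the results we quote, and Section \ref{S5} proves Proposition \ref{Psplit}. Section \ref{S6} describes the currents of index zero. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S7}, \ref{S8} and \ref{S9}.

\section{ECH index and Seiberg--Witten theory}\label{S4}

\subsection{Index inequalities}

Fix framings $\tau$ of the simple orbits. We write $c_\tau$ for the relative Chern number, and $Z\bullet Z'$ for the relative intersection pairing $Q_\tau(Z,Z')$ of \cite{H1,H2}. The pairing is bilinear under unions. It is additive under simultaneous concatenation of both arguments. The ECH and Fredholm indices are
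\[
I(Z)=c_\tau(Z)+Z\bullet Z+CZ^I_\tau(\alpha_+)-CZ^I_\tau(\alpha_-),\qquad
\ind C=-\chi(C)+2c_\tau(C)+\sum_{\text{ends}}\pm CZ_\tau .
\]
An orbit $\gamma$ of multiplicity $m$ contributes $\sum_{k=1}^mCZ_\tau(\gamma^k)$ to $CZ^I_\tau$.

A simple curve $C$, connected or not, satisfies
\begin{equation}\label{indineq}
I(C)\ge\ind C+2\delta(C),
\end{equation}
where $\delta(C)\ge0$ counts its singularities. If equality holds, the multiplicities of the ends are determined by $\alpha_\pm$ \cite{H2}.

For a simple irreducible curve $C$ in $\oX$, put
\begin{equation}\label{star}
2\,C\star C=2g(C)-2+\ind C+h(C)+2e(C)+4\delta(C).
\end{equation}
Here $h(C)$ is the number of hyperbolic ends. The number $e(C)$ is the total multiplicity of the positive ends at $Q$-negative orbits and the negative ends at $Q$-positive orbits. If $C$ is closed, then $C\star C=C\cdot C$. By \cite[\S4]{H4}, or \cite[\S4.2]{C1},
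\begin{equation}\label{union}
I\Big(\sum_a d_aC_a\Big)\ge\sum_a d_a\Big(I(C_a)+(d_a-1)\,C_a\star C_a+\sum_{b\ne a}d_b\,C_a\cdot C_b\Big).
\end{equation}

For generic $J_\pm$, a current of degree $d_\pm>g$ in $\R\times Y_\pm$ has $I\ge1$ unless it consists of trivial cylinders. If $I=1$, it consists of trivial cylinders and one other simple curve \cite{H1,LT}. For a class $W$ between admissible orbit sets, let $n_\pm(W)$ be the mod $2$ number of currents in $W$ up to translation if $I(W)=1$, and zero otherwise. These are the coefficients of the differential.

\subsection{The Seiberg--Witten chain map}

Call a class $Z$ between admissible orbit sets \emph{clean} if $I(Z)=0$ and every broken current in the class $Z$ is unbroken and embedded.

\begin{theorem}[Chen \cite{C1}, after \cite{T2,LT,HT}]\label{SW}
Let $J\in\J_{comp}(X,\Omega_X)$ be generic. The map $HP_{sw}$ is induced by a chain map $\sum_Z\Phi(Z)\Lambda_X(Z)$ with the following properties.
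\begin{enumerate}[label=(\alph*)]
\item For every class $Z'$ between admissible orbit sets,
\[
\sum_{Z'=W+Z}n_+(W)\,\Phi(Z)=\sum_{Z'=Z+W}\Phi(Z)\,n_-(W).
\]
The sums run over concatenations along admissible orbit sets.
\item If $\Phi(Z)\ne0$, then $I(Z)=0$ and $Z$ is the class of a broken current.
\item If $Z$ is clean, then $\M(Z)$ is finite and $\Phi(Z)=\#_2\M(Z)$.
\end{enumerate}
For a fiberwise symplectic cobordism, $HP_{sw}$ is unchanged if a nonnegative $2$-form supported in the interior of $B$ is added to $\omega_B$.
\end{theorem}

Parts (a), (b) and the last assertion are \cite[Theorem 1 and \S5.5]{C1}, with coefficients that record the class $Z$.

Part (c) is the correspondence proved in \cite[\S\S8--9]{C1}, and we use it in the form that the proof gives. It is stated there for all classes below an energy bound at once, under the hypotheses of \cite[Theorem 3]{C1}. The proof works within each relative class. The construction of a nondegenerate instanton in \S8.3 applies to any embedded regular curve. The convergence of instantons to broken currents in \S5.3 is proved for any symplectic cobordism. Monotonicity and the fibration enter only to show that the limiting currents in \S8.4 and \S9 are unbroken and embedded, which is the definition of a clean class. We do not repeat this analysis, and we never apply (c) to a class containing a multiple cover.

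\section{Proof of Proposition \ref{Psplit}}\label{S5}

The induction on the degree follows the elimination of elliptic orbits in \cite[Theorem 2.5.2]{CGH} and \cite[\S6]{C1}. The logarithmic cutoff is the one used for flat approximations in \cite{T2,LT}. By symmetry it suffices to treat $Y_+$.

We first fix a model function. Let $k:\R\to\R$ be a Morse function with $Q$ minima and $Q-1$ maxima, equal to $x^2/2$ outside a compact set. Choose a compactly supported function $b(y)$, equal to $1$ near $0$, with $|b'(y)|\sup|k-x^2/2|<|y|$ for $y\ne0$. With $z=x+iy$, put
\[
f(z)=\tfrac12|z|^2+b(y)\big(k(x)-\tfrac12x^2\big).
\]
Then $f=|z|^2/2$ outside a compact set. Its critical points lie on the real axis and are alternately minima and saddles. The segments between them are gradient lines. Fix $\varepsilon>0$ with
\begin{equation}\label{eps}
\varepsilon\,Q\,\sup\|D^2f\|<2\pi .
\end{equation}

\begin{lemma}\label{Llocal}
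Let $\gamma$ be a nondegenerate simple orbit of degree $q\le Q$ that is not positive hyperbolic. There is an arbitrarily $C^1$-small function $H$, supported arbitrarily near $\gamma$, with the following property. For $\omega+dH\wedge dt$, the orbit $\gamma$ is replaced by orbits satisfying conditions 1 and 2 of Definition \ref{Dsplit}, in an invariant solid torus. The other orbits of degree at most $q$ are unchanged.
\end{lemma}

\begin{proof}
Near $\gamma$ choose coordinates $(t,z)\in(\R/q\Z)\times D^2$ in which
\[
\omega=dx\wedge dy+dG\wedge dt,\qquad G=\tfrac12\langle S(t)z,z\rangle+O(|z|^3).
\]
The Reeb field is $\partial_t+G_y\partial_x-G_x\partial_y$. The Conley--Zehnder index of $\gamma$ is odd, so we can choose the framing to make it $-1$. This is also the index for $\varepsilon|z|^2/2$.

Nondegenerate linear Hamiltonian systems with equal index are homotopic through nondegenerate systems \cite{SZ}. Hence there is a smooth family $G^\mu$, $\mu\in[0,1]$, with $G^0=\varepsilon|z|^2/2$ and $G^1=G$, such that each $G^\mu$ vanishes to second order at $z=0$. Its linearized system $\dot z=L^\mu(t)z$ has no nonzero $q$-periodic solution.

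Let $\chi:\R\to[0,1]$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $\rho>0$, put $\mu(z)=\chi(\log|z|/\log\rho)$ and replace $G$ by $G^{\mu(z)}(t,z)$. The change is supported in $\{|z|\le\rho\}$ and is $O(\rho)$ in $C^1$. Since $|d\mu|=O\big(1/(|z||\log\rho|)\big)$, the new equation of motion is
\[
\dot z=L^{\mu(z)}(t)\,z+O\big(|z|^2+|z|/|\log\rho|\big).
\]
Along a solution that meets $\{|z|\le\rho\}$, the quantity $|z|$ changes by a bounded factor in time $q$. Therefore $\mu(z)$ changes by $O(1/|\log\rho|)$. In particular, an orbit of degree at most $q$ meeting this set stays in the coordinate tube and has degree exactly $q$.

Suppose there were such orbits other than $\gamma$ for a sequence $\rho\to0$. Dividing each by $|z(0)|$ and passing to a limit, we would get a nonzero $q$-periodic solution of some $\dot z=L^\mu z$. So for small $\rho$ no new orbit of degree at most $q$ appears.

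On $\{|z|<\rho^2\}$ the Hamiltonian is now $\varepsilon|z|^2/2$. Replace it there by $\varepsilon r^2f(z/r)$, with $r$ so small that nothing changes for $|z|\ge\rho^2/4$. The solid torus $V=\{|z|\le\rho^2/2\}$ and its neighborhood $\{|z|<\rho^2\}$ are invariant.

A nonconstant periodic solution of an autonomous vector field with Lipschitz constant $\ell$ has period at least $2\pi/\ell$ \cite{Y}. By \eqref{eps}, the only orbits of degree at most $Q$ in $\{|z|<\rho^2\}$ therefore come from critical points of $f$. The saddles give hyperbolic orbits of index $0$. A minimum gives an elliptic orbit with rotation number $-q\varepsilon\sqrt{\det D^2f}/2\pi\in(-q/Q,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psplit}]
We proceed by induction on $q=1,\dots,Q$. Suppose that each simple orbit of degree less than $q$ is positive hyperbolic or lies in a solid torus already constructed. These orbits and solid tori have neighborhoods that meet no other orbit of degree at most $Q$. A $C^\infty$-small Hamiltonian perturbation supported away from them makes the simple orbits of degree $q$ nondegenerate, and creates no orbit of lower degree. Apply Lemma \ref{Llocal} to each simple orbit of degree $q$ that is not positive hyperbolic. This completes the inductive step.

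Now choose $J_+$ with $J_+\partial_x=\partial_y$ on each solid torus. The map $(s,t)\mapsto(s,t,w(s))$ is holomorphic exactly when $w$ is an upward gradient line of $\varepsilon r^2f(z/r)$. This gives the cylinders $c_i^\pm$. They are immersed, of genus zero and index one, with exactly one end of even Conley--Zehnder index. By automatic transversality \cite{W} they are regular, so they persist when $J_+$ is perturbed to be generic.

Finally, let $\beta(s)$ be a cutoff function on a fixed collar, equal to $1$ near $\partial X$. Add $d(\beta H_\pm\,dt)$ to $\Omega_X$, and also to $\omega_X$ in the fiberwise case. This does not change the restriction to the fibers. It multiplies $\Omega_X\wedge\Omega_X$ by $1+\beta'H_\pm$, which is positive for small $H_\pm$.
\end{proof}

\section{Index computation}\label{S6}

Following \cite{G1}, a \emph{special plane} is an embedded plane of Fredholm index zero in $\oX$ whose end is at a simple elliptic orbit, with multiplicity one. Consider the following condition on $J$.
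\begin{enumerate}
\item[(T)] Every simple irreducible curve $C$ with at least one end has $C\star C\ge0$. If $C\star C=\ind C=0$, then $C$ has a hyperbolic end or is a special plane.
\end{enumerate}

\begin{lemma}\label{Lstructure}
Let $J$ be generic, either compatible or adapted, and assume (T). Let $Z$ be the class of a broken current between orbit sets of degrees $d_\pm$. Suppose that $Z\cdot E\ge-1$ for every holomorphic exceptional sphere $E$. Then $I(Z)\ge0$.

If $I(Z)=0$ and the orbit sets are admissible, then the current is unbroken. Its components are embedded, pairwise disjoint and not vertical, and they have $I=\ind=0$. Only special planes and tori of square zero can have multiplicity greater than one.
\end{lemma}

\begin{proof}
Let $\cC$ be the level in $\oX$. Let $a_+[\Sigma_+]+a_-[\Sigma_-]$ be the total class of its vertical components, and let $\cC'=\sum d_aC_a$ be the rest. A fiber has Chern number $2-2g$ and has zero intersection number with every closed class. Hence $\cC'\cdot E=Z\cdot E$ for each exceptional sphere $E$, and
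\[
I(\cC)=I(\cC')+\sum_\pm2a_\pm(d_\pm+1-g).
\]

Let $t_a$ be the expression in parentheses on the right of \eqref{union}, for $\cC'$. If $C_a$ is an exceptional sphere, then $t_a=Z\cdot C_a+1\ge0$. Otherwise each of the three terms of $t_a$ is nonnegative. For the first this follows from \eqref{indineq} and regularity, and for the third from positivity of intersections. For the second it follows from (T) if $C_a$ has ends. If $C_a$ is closed, it follows from \eqref{star}, since $\ind C_a$ is even and nonnegative. So $I(\cC)\ge0$. Every other level has $I\ge1$, and thus $I(Z)\ge0$.

Suppose that $I(Z)=0$. Then there are no other levels, there are no vertical components, and all $t_a$ vanish. Each component that is not an exceptional sphere is disjoint from all the others and has $I=0$. By \eqref{indineq} it is embedded and has Fredholm index zero.

Each exceptional component $E$ has $Z\cdot E=-1$. If two of them, $E$ and $E'$, met, then $E+E'$ would pair nonnegatively with every component. This contradicts $Z\cdot(E+E')=-2$. So $E$ is disjoint from the other components, and its multiplicity is $-Z\cdot E=1$.

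Finally, if $d_a>1$, then $C_a\star C_a=0$. Admissibility excludes a hyperbolic end of $C_a$. By (T) and \eqref{star}, $C_a$ is a special plane or a torus of square zero.
\end{proof}

Suppose now that the ends are split. Choose $\tau$ so that all covers of degree at most $Q$ have $CZ_\tau=0$ for hyperbolic orbits, and $CZ_\tau=\mp1$ for elliptic orbits in $Y_\pm$. On a chain this is the product framing. The index formulas in $\oX$ become
\begin{equation}\label{splitindex}
I(Z)=c_\tau(Z)+Z\bullet Z-e(Z),\qquad \ind C=2g(C)-2+h(C)+2c_\tau(C),
\end{equation}
where $e(Z)$ is the total multiplicity of the elliptic orbits. A special plane $P$ has $c_\tau(P)=1$. The relative adjunction formula then gives $P\bullet P=0$, so $I(P)=0$.

\begin{lemma}\label{Ltame}
If the ends are split, then every generic $J$ satisfies (T).
\end{lemma}

\begin{proof}
By \eqref{splitindex}, $h(C)+\ind C$ is even. So a curve with an end has $h(C)+\ind C\ge2$ or $e(C)\ge1$. In either case \eqref{star} is nonnegative. If it vanishes and $h(C)=\ind C=0$, then $e(C)=1$ and $g(C)=\delta(C)=0$. Thus $C$ is a special plane.
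\end{proof}

\section{Multiply covered planes}\label{S7}

Throughout this section the ends are split and $J\in\J_{comp}(X,\Omega_X)$ is generic.

\subsection{Intersections at infinity}

Let $h$ be a simple hyperbolic orbit in $Y_+$. A positive end at $h$ of multiplicity one is the graph of a function $w(s,t)$ with values in $\mathbb C$. Since $CZ_\tau(h)=0$, the slowest decay rate $\lambda>0$ of the linearized equation belongs to a one-dimensional eigenspace of the asymptotic operator. It is spanned by a function $\varphi$ of winding number zero, and all faster decaying eigenfunctions have negative winding number. Thus
\[
w(s,t)=e^{-\lambda s}\big(a\,\varphi(t)+o(1)\big)
\]
for some $a\in\R$, which we call the \emph{coefficient} of the end. The trivial cylinder has coefficient zero. Translating an end upward by $T$ multiplies its coefficient by $e^{\lambda T}$.

The coefficient depends continuously on the end. Indeed, ends that stay in a fixed small neighborhood of $h$ for $s\ge s_0$ decay uniformly at any rate less than $\lambda$. The nonlinear terms of the equation are quadratic, so the derivative of $e^{\lambda s}\langle w(s,\cdot),\varphi\rangle_{L^2}$ is $O(e^{-\lambda s/2})$, uniformly in the end.

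\begin{lemma}\label{Lpair}
Let $C$ and $C'$ be distinct simple irreducible curves, both in $\oX$ or both in $\R\times Y_+$. Then $C\bullet C'\ge0$. The inequality is strict in each of the following cases.
\begin{enumerate}
\item Both curves have positive ends at covers of the same elliptic orbit.
\item Both curves have positive ends of multiplicity one at the same hyperbolic orbit, with equal coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C\bullet C'=C\cdot C'-\ell_++\ell_-$. Here $C\cdot C'\ge0$ counts intersection points, and $\ell_\pm$ is the sum of the linking numbers of the positive, respectively negative, ends of $C$ with those of $C'$ at common orbits.

We use the linking bounds of \cite[\S4]{H2}. Two positive ends at $\gamma^m$ and $\gamma^n$ have linking number at most $\max(m\rho_n,n\rho_m)$, where $\rho_k=\lfloor CZ_\tau(\gamma^k)/2\rfloor$. Two negative ends have linking number at least $\min(m\rho'_n,n\rho'_m)$, where $\rho'_k=\lceil CZ_\tau(\gamma^k)/2\rceil$. In our framings $\rho'_k\ge0$ always. In $Y_+$ we have $\rho_k=0$ for hyperbolic orbits and $\rho_k=-1$ for elliptic ones. This proves nonnegativity, and strictness in case 1.

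In case 2, Siefring's formula \cite{S} shows that the difference of the two ends is asymptotic to a decaying eigenfunction. As the coefficients agree, it decays faster than $e^{-\lambda s}$. So its winding number, which is the linking number of the two ends, is negative.
\end{proof}

Until Section \ref{S74} we fix a chain $e_1,h_1,\dots,e_Q$ in $Y_+$, and we assume that some $e_j$ is the end of a special plane $P$. For orbits $\gamma,\gamma'$ of the chain, let $A_{\gamma\gamma'}$ be the class of an annulus in $V$ from $\gamma$ to $\gamma'$. Put
\[
p_\gamma=A_{\gamma e_j}+[P]\in H_2(X,\gamma,\emptyset).
\]

The trivial cylinder over any orbit of degree at most $Q$ pairs to zero with $A_{\gamma\gamma'}$. For an orbit outside $V$ this is clear. For an orbit in $V$, both classes have representatives of the form $(\R/q\Z)\times(\text{path in }\R\times D^2)$, which can be made disjoint and are unlinked at the ends. By additivity under concatenation, the numbers
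\[
\nu(Z)=Z\bullet p_\gamma\quad(Z\text{ a class in }X),\qquad
\nu(W)=W\bullet A_{\gamma\gamma'}\quad(W\text{ a class in }Y_+)
\]
are therefore independent of $\gamma$ and $\gamma'$. Set $\nu=0$ on classes in $Y_-$.

The function $\nu$ is additive under unions and concatenations. It vanishes on all $A_{\gamma\gamma'}$ and $p_\gamma$. It is nonnegative on every holomorphic curve, by Lemma \ref{Lpair} applied with $P$ or with a trivial cylinder. Consequently, \emph{if a class has $\nu=0$, then so does every component of every broken current in that class.}

\begin{lemma}\label{Lcyl}
The coefficients of $c_i^-$ and $c_i^+$ are nonzero and have opposite signs. Let $C$ be a simple irreducible curve in $\R\times Y_+$ with $\nu(C)=0$, other than a trivial cylinder. Then $C$ has no positive end at a cover of any $e_k$. If it has a positive end of multiplicity one at $h_i$, it is a translate of $c_i^-$ or $c_i^+$.
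\end{lemma}

\begin{proof}
The curve $C$ pairs to zero with the trivial cylinders over the chain and with all translates of the $c_i^\pm$. By Lemma \ref{Lpair}, comparison with the trivial cylinders shows that $C$ has no positive end at a cover of $e_k$, and that its coefficient at $h_i$ is nonzero. This applies in particular to $c_i^\pm$.

If the coefficients of $c_i^-$ and $c_i^+$ had the same sign, a translation would make them equal, contrary to Lemma \ref{Lpair}. So the translates of $c_i^\pm$ realize every nonzero coefficient. One of them has the same coefficient as $C$, and by Lemma \ref{Lpair} it equals $C$.
\end{proof}

\subsection{Parallel planes}

The next argument follows a family of disjoint planes until it breaks, as in the theory of finite energy foliations \cite{HWZ}.

\begin{lemma}\label{Lplanes}
For every $k$ there is a special plane $P_k$ in the class $p_{e_k}$. Moreover, let $C$ be a simple irreducible curve in $\oX$ with $\nu(C)=0$.
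\begin{enumerate}
\item If $C$ has an end at a cover of $e_k$, then $C=P_k$.
\item If $C$ has an end of multiplicity one at some $h_i$, then $\ind C=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A plane in the class $p_{e_k}$ is simple and has $I=\ind=0$, so it is special. By Lemma \ref{Lpair} there is at most one.

Let $\mathcal N_i$ be the space of planes in the class $p_{h_i}$. They are simple and have index one, so $\mathcal N_i$ is a $1$-manifold. Consider a holomorphic building that is a limit of such planes \cite{BEHWZ}. It has arithmetic genus zero, one positive end at $h_i$, and no negative end. All its components have $\nu=0$, and its closed components are spheres.

In a symplectization level, every non-closed component has both positive and negative ends. Hence the levels below $\oX$ have only closed components. Now go down from the top, applying Lemma \ref{Lcyl} at each level. The non-closed part of each level above $\oX$ is a trivial cylinder, except that on at most one level it is $c_i^-$ or $c_i^+$. Thus the non-closed part of the level in $\oX$ is a plane $v$, with a simple end at some $\gamma\in\{h_i,e_i,e_{i+1}\}$.

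Let $A$ be the total class of the spheres. Then $[v]=p_\gamma-A$, and since $v$ is regular,
\[
0\le\ind v\le1-2c_1(A).
\]
Every simple sphere is regular or is a smooth fiber, so it has $c_1\ge1$. It follows that there are no nonconstant spheres, and by stability there are no constant ones. So the building is either an element of $\mathcal N_i$ or one of the two-level buildings
\[
(c_i^-,P_i),\qquad(c_i^+,P_{i+1}),
\]
with $P_i$ and $P_{i+1}$ planes in the classes $p_{e_i}$ and $p_{e_{i+1}}$.

Each of these buildings, if it exists, consists of two regular curves joined along one simple orbit. By ordinary gluing (the unobstructed case of \cite{HTg}), it is the limit of exactly one end of $\mathcal N_i$. So $\mathcal N_i$ compactifies to a $1$-manifold with at most two boundary points. If one of $P_i$, $P_{i+1}$ exists, then so does the other, and an arc in $\mathcal N_i$ joins the two buildings. Starting from $P_j=P$, we obtain all the $P_k$. Assertion 1 now follows from Lemma \ref{Lpair}.

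Near an end of this arc, the planes translated downward by amounts $T\to\infty$ converge to $c_i^\pm$. Their coefficients are therefore $e^{\lambda T}\big(a(c_i^\pm)+o(1)\big)$. By Lemma \ref{Lcyl}, the coefficient tends to $+\infty$ at one end of the arc and to $-\infty$ at the other. So it takes every real value.

In assertion 2, choose a plane in $\mathcal N_i$ with the same coefficient as the given end of $C$. It pairs to zero with $C$, so by Lemma \ref{Lpair} it equals $C$.
\end{proof}

\subsection{Moving one sheet}

Let $\beta_+$ and $\alpha_-$ be admissible orbit sets, where $\beta_+$ contains no orbit of the chain. Let $Z_0\in H_2(X,\beta_+,\alpha_-)$ satisfy $I(Z_0)=\nu(Z_0)=0$. For $m=(m_1,\dots,m_Q)\in\Z_{\ge0}^Q$, put $|m|=\sum m_k$ and
\[
Z(m)=Z_0+\sum_km_k[P_k].
\]
Then $\nu(Z(m))=0$, and $I(Z(m))=0$ by \eqref{splitindex}. The image of $Z(m)$ in $H_2(X,\partial X)$ depends only on $|m|$.

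\begin{prop}\label{Pmove}
Fix $n\ge1$. Suppose that the classes $Z(m)$ with $|m|=n$ join orbit sets in the classes $\Gamma_\pm$, and satisfy condition (i) of Theorem \ref{T1}. Then for $|m|=n$:
\begin{enumerate}
\item adding $\sum m_kP_k$ is a bijection $\M(Z_0)\to\M(Z(m))$;
\item $\Phi(Z(m))$ does not depend on $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Every component of a current in $\M(Z(m))$ has $\nu=0$. By Lemma \ref{Lplanes}, the only one that can have an end at $e_k$ is $P_k$. So $P_k$ occurs with multiplicity $m_k$. This proves the first assertion.

For the second, let $u_1,\dots,u_Q$ be the standard basis of $\Z^Q$. It suffices to show that
\begin{equation}\label{swap}
\Phi(Z(l+u_i))=\Phi(Z(l+u_{i+1}))\qquad\text{whenever }|l|=n-1,\ 1\le i<Q .
\end{equation}
Put $Z'=Z(l)+p_{h_i}$. Its positive orbit set is admissible, since it contains $h_i$ exactly once. Also $\nu(Z')=0$, and $I(Z')=1$ by \eqref{splitindex}. We apply Theorem \ref{SW}(a) to $Z'$.

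Consider a nonzero term, on either side of that equation, with classes $Z$ and $W$. The class $W$ contains a current. By Theorem \ref{SW}(b) and Lemmas \ref{Lstructure} and \ref{Ltame}, the class $Z$ contains a current whose components have Fredholm index zero. All components of both currents have $\nu=0$. The positive orbit set of $Z$ is admissible, so by Lemma \ref{Lplanes}(2) it does not contain $h_i$.

On the right side, $Z$ has the same positive orbit set as $Z'$. So the right side vanishes.

On the left side, $h_i$ belongs to the positive orbit set of $W$ but not to the negative one. Hence any current in $W$ has a nontrivial component with a positive end at $h_i$. By Lemma \ref{Lcyl} this component is a translate of $c_i^-$ or $c_i^+$. Since $I(W)=1$, all other components are trivial cylinders.

So $W$ is one of two classes $W^-$ and $W^+$, and correspondingly $Z$ is $Z(l+u_i)$ or $Z(l+u_{i+1})$. Both $W^\pm$ have index one, by additivity of $I$. By the argument just given, each contains exactly one current up to translation. Thus $n_+(W^\pm)=1$, and the equation reduces to \eqref{swap}.
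\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S74}

We use induction on the number of chains, in $Y_+$ and $Y_-$ together, that contain an orbit of multiplicity greater than one in $\alpha_\pm$.

Suppose first that no current in $\M(Z)$ contains a multiply covered special plane. This is always so if the number above is zero. By Lemma \ref{Lstructure} and hypothesis (ii), $Z$ is clean, and Theorem \ref{SW}(c) applies.

Otherwise, let $\cC=\sum d_aC_a\in\M(Z)$ contain a special plane $P$ with multiplicity greater than one. We may assume that its end is in $Y_+$. Indeed, the substitution $(s,t)\mapsto(-s,-t)$ exchanges the two ends and transposes the differentials. It preserves properties (a)--(c) of Theorem \ref{SW}, and we use nothing else about $\Phi$.

Define $\nu$ using $P$ and the chain that contains its end. By \eqref{splitindex},
\[
0=I(Z)=\sum_ad_aI(C_a)+\sum_ad_a(d_a-1)\,C_a\bullet C_a+\sum_{a\ne b}d_ad_b\,C_a\bullet C_b .
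\]
The first two sums vanish by Lemma \ref{Lstructure}. By Lemma \ref{Lpair}, every term of the third then vanishes. Together with $P\bullet P=0$, this gives $\nu(Z)=0$. Lemma \ref{Lplanes}(2) now shows that $\alpha_+$ contains no hyperbolic orbit of this chain.

Let $m_k$ be the multiplicity of $e_k$ in $\alpha_+$, and put $Z_0=Z-\sum m_k[P_k]$. Then $I(Z_0)=\nu(Z_0)=0$ and $Z=Z(m)$. Since $|m|\le d_+\le Q$, there is $m'\in\{0,1\}^Q$ with $|m'|=|m|$.

By Proposition \ref{Pmove}(1), $\M(Z(m'))$ is in bijection with $\M(Z)$, and the bijection changes only the planes $P_k$. So $Z(m')$ satisfies (i) and (ii). It has one fewer chain with a repeated orbit. By induction $\M(Z(m'))$ is finite, and
\[
\Phi(Z)=\Phi(Z(m'))=\#_2\M(Z(m'))=\#_2\M(Z).
\]

For the last assertion of the theorem, let $T$ be a multiply covered torus in a current of index zero. By Lemma \ref{Lstructure}, $T$ is embedded, has square zero, and is disjoint from the other components. So $\Gamma_X\cdot T=0$, which is excluded. Hence \eqref{count} equals the Seiberg--Witten chain map term by term. \qed

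\section{Proof of Theorem \ref{T2}}\label{S8}

Chen uses monotonicity to find compatible structures for which his genus bound holds at all energies. We show that every structure in $\J_D$ has this property.

The set $\J_D$ is nonempty. Over $\overline B\setminus\operatorname{int}D$, split the tangent bundle into the vertical bundle and its $\Omega_X$-orthogonal complement. Take a compatible structure on the first summand, and lift the complex structure of $\overline B$ to the second. Then extend over $\pi_X^{-1}(D)$ as a compatible structure.

Let $J\in\J_D$. A curve with ends has positive degree over $\overline B$, so it meets $\pi_X^{-1}(\operatorname{int}D)$. A closed curve has zero intersection number with a fiber, and the fibers over $\overline B\setminus\operatorname{int}D$ are holomorphic. Hence a simple irreducible closed curve is either one of these fibers or lies over the interior of a single disk. By Section \ref{S23}, we can make $J$ generic by a perturbation supported in $\pi_X^{-1}(\operatorname{int}D)$.

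\begin{lemma}\label{Lclosed}
Let $J\in\J_D$ be generic. A simple irreducible closed curve $S$ is either vertical, or an exceptional sphere homologous to a spherical component of a reducible fiber.
\end{lemma}

\begin{proof}
We may assume that $S$ is regular and lies over one disk. The preimage of the disk retracts onto a fiber. If that fiber is irreducible, then $[S]$ is a multiple of $[\Sigma]$. The multiple is positive, because $S$ has positive area.

Otherwise the fiber is $\Sigma_1\cup\Sigma_2$. Write $[S]=a_1[\Sigma_1]+a_2[\Sigma_2]$, so that $S\cdot S=-(a_1-a_2)^2$. If $a_1=a_2$, then $S$ is vertical. If not, the adjunction formula gives
\[
0\le\ind S=2-2g(S)-2(a_1-a_2)^2-4\delta(S).
\]
So $S$ is an exceptional sphere and $|a_1-a_2|=1$.

A sphere has degree zero over a surface of positive genus, so $a_i=0$ whenever $g(\Sigma_i)>0$. If only one component is a sphere, positivity of area shows that $S$ is homologous to it. If both are spheres, then $1=c_1(S)=a_1+a_2$, and $S$ is homologous to one of them.
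\end{proof}

\begin{lemma}\label{Lgenus}
Let $J$ belong to $\J_D$ or be adapted. Let $C$ be a connected curve of degree $k>0$ over $\overline B$, with ends of degrees $q_1,\dots,q_N$. Then
\[
2g(C)-2\ \ge\ k\,(2g(B)-2)+\sum_{i=1}^N(q_i-1).
\]
\end{lemma}

\begin{proof}
For adapted $J$ this is the Riemann--Hurwitz argument of \cite[\S7.1]{C1}, and we take $D=\emptyset$ below. Let $n$ be the number of disks. Enlarge them slightly, so that their boundaries avoid the critical values of $\pi_X|_C$.

Over the complement of the open disks, $C$ is a branched cover of degree $k$. This part has Euler characteristic at most $k(\chi(B)-n)$. The part over one disk is a compact surface without closed components, and it has at most $k$ boundary circles. So its Euler characteristic is at most $k$. Adding these gives $\chi(C)\le k\chi(B)$.

If $B$ has $b$ boundary circles, this reads $2-2g(C)-N\le k(2-2g(B)-b)$. Since $\sum q_i=kb$, the lemma follows.
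\end{proof}

\begin{lemma}\label{Lspade}
Assume $(\spadesuit)$. Let $J$ be generic, and either adapted or in $\J_D$. Then (T) holds and there are no special planes.
\end{lemma}

\begin{proof}
We argue as in \cite[\S7.1]{C1}, using Lemma \ref{Lgenus}. Let $C$ be a simple irreducible curve with ends.

In case $\spadesuit$.1 we have $g(C)\ge2$, so $C\star C>0$.

In case $\spadesuit$.2 we have $g(C)\ge1$. If $g(C)=1$, then all ends have degree one, so $h(C)+e(C)>0$. Again $C\star C>0$.

In case $\spadesuit$.3 the curve has at least two ends. Each hyperbolic end contributes $1$ to $h(C)+2e(C)$, and each elliptic end contributes at least $2$. So $C\star C\ge0$, and equality forces the ends to be hyperbolic.

In none of these cases is $C$ a plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $J\in\J_D$ be generic, and let $Z$ be a class occurring in \eqref{count}. By Lemma \ref{Lclosed}, $Z$ satisfies condition (i) of Theorem \ref{T1}. Condition (T) holds by Lemma \ref{Ltame} or Lemma \ref{Lspade}. Every holomorphic torus is vertical by Lemma \ref{Lclosed}. So by Lemma \ref{Lstructure}, no current in $\M(Z)$ contains a torus.

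If the ends are split, Theorem \ref{T1} gives $\Phi(Z)=\#_2\M(Z)$. If $(\spadesuit)$ holds, then $Z$ is clean by Lemmas \ref{Lstructure} and \ref{Lspade}, and Theorem \ref{SW}(c) gives the same equality. In both cases \eqref{count} is the Seiberg--Witten chain map.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S9}

Let $J$ be generic and adapted. It need not be close to any structure compatible with $\Omega_X$. We show that it becomes so when the area of the base is increased.

Choose an open collar of $\partial B$ over which $\Omega_X$ and $J$ are cylindrical. Let $\sigma\ge0$ be a $2$-form on $B$ that vanishes near $\partial B$ and is positive outside this collar. Put
\[
\Omega_K=\Omega_X+K\pi_X^*\sigma .
\]
By the standard argument of Thurston and Gompf, $\Omega_K$ tames $J$ for all $K\ge K_0$, for some $K_0$.

\begin{lemma}\label{Lapprox}
For large $K$ there are structures $J_K\in\J_{comp}(X,\Omega_K)$, equal to $J$ outside a fixed compact subset of the interior of $X$, such that $J_K\to J$ in $C^\infty$ as $K\to\infty$.
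\end{lemma}

\begin{proof}
Write $\omega_X=\omega^{1,1}+\eta$, where $\omega^{1,1}$ is $J$-invariant and $\eta$ is anti-invariant. The form $\eta$ vanishes near the critical points, over the collar, and on the ends. So its support is compact and lies over $\{\sigma>0\}$. Off this support $\Omega_K$ is $J$-invariant, because $\pi_X$ is holomorphic. Hence $J$ is compatible with $\Omega_K$ there.

Away from the critical points, let $\mathcal V=\ker d\pi_X$ and let $\mathcal H$ be its $\omega^{1,1}$-orthogonal complement. Both are $J$-invariant plane fields, and $\Omega_K(v,h)=\eta(v,h)$ for $v\in\mathcal V$ and $h\in\mathcal H$. Define $F_K:\mathcal V\to\mathcal H$ by
\[
\Omega_K(F_Kv,h)=-\eta(v,h)\qquad\text{for all }h\in\mathcal H .
\]
On the support of $\eta$, the area form $\Omega_K|_{\mathcal H}$ grows linearly in $K$. Thus $F_K\to0$ in $C^\infty$, and $F_K$ vanishes where $\eta$ does. By construction, the graph of $F_K$ is the $\Omega_K$-orthogonal complement of $\mathcal H$.

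Define
\[
J_Kh=Jh,\qquad J_K(v+F_Kv)=Jv+F_KJv .
\]
Then $J_K=J$ off the support of $\eta$, and $J_K\to J$ in $C^\infty$. The structure $J_K$ preserves two $\Omega_K$-orthogonal planes, so it is compatible as soon as it is positive on each. It is positive on $\mathcal H$ because $\Omega_K$ tames $J$. On the graph of $F_K$ we have
\[
\Omega_K(v+F_Kv,\ Jv+F_KJv)=\omega_X(v,Jv)+\eta(F_Kv,Jv),
\]
which is positive for $v\neq0$ when $K$ is large.
\end{proof}

Choose $K_n\to\infty$, and perturb $J_{K_n}$ slightly in the interior of $X$. This gives generic $J_n\in\J_{comp}(X,\Omega_{K_n})$ with $J_n\to J$ in $C^\infty$. We may assume that all $J_n$ are tamed by $\Omega_{K_0}$. Define the energy by $\mathcal E(Z)=\int_Z\Omega_{K_0}$. In a fixed degree, the energies defined by the various $\Omega_K$ differ by constants.

\begin{lemma}\label{Lpersist}
Given $L$, the following holds for large $n$. Every class $Z$ between admissible orbit sets in the classes $\Gamma_\pm$, with $I(Z)=0$ and $\mathcal E(Z)\le L$, is clean for $J_n$. Moreover, $\M^{J_n}(Z)$ is in bijection with $\M^J(Z)$.
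\end{lemma}

\begin{proof}
Every simple irreducible closed $J$-curve is a fiber, since $\pi_X$ is holomorphic and the fibers are irreducible. Thus Lemmas \ref{Lstructure} and \ref{Lspade} apply to $J$. They show that broken $J$-currents of degree $d_\pm$ have $I\ge0$. Those with $I=0$ and admissible orbit sets are unbroken, embedded, and without closed components.

We use Gromov compactness for currents \cite[\S9]{H1}, \cite[\S6]{HT}. Any sequence of $J_n$-currents of degree $d_\pm$ and energy at most $L$ has a subsequence that lies in a fixed class and converges to a broken $J$-current in that class. Hence only finitely many classes occur, and for large $n$ none has negative index. Levels in the symplectizations have $I\ge1$ and nonnegative energy. So for large $n$, every broken $J_n$-current with $I=0$ and $\mathcal E\le L$ is unbroken.

Now let $\cC_n\in\M^{J_n}(Z)$ converge to $\cC\in\M^J(Z)$. A closed component of $\cC_n$ would produce a closed component in the limit, so there is none for large $n$. Each component therefore has positive degree over $\overline B$, and has a nonempty limit in $\oX$. Since all multiplicities of $\cC$ are one, the same is true of $\cC_n$ for large $n$.

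The components of $\cC_n$ are regular. By \eqref{indineq}, $\cC_n$ is embedded and has Fredholm index zero, and its ends have the same multiplicities as those of $\cC$. This proves that $Z$ is clean for large $n$. The formula for the Fredholm index also gives $\chi(\cC_n)=\chi(\cC)$.

We can therefore apply \cite{BEHWZ}. The limiting building consists of $\cC$, covers of trivial cylinders, and constant components. A node or a branch point would force $\chi(\cC_n)<\chi(\cC)$. So the building is $\cC$ itself, and $\cC_n\to\cC$ as holomorphic curves.

The set $\M^J(Z)$ is finite \cite[\S7.2]{C1}, and its elements are regular. By the implicit function theorem, each has exactly one nearby $J_n$-curve for large $n$. We have just shown that there are no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Psi$ be the curve count for $J$. It is a chain map inducing $HP(X,\Omega_X,J,\Lambda_X)$, by \cite[Theorem 2]{C1}. Let $\Phi_n$ be the Seiberg--Witten chain map for $(\Omega_{K_n},J_n)$. All these maps act between the same two complexes. By the last assertion of Theorem \ref{SW}, every $\Phi_n$ induces $HP_{sw}(X,\Omega_X,\Lambda_X)$.

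By Lemma \ref{Lpersist} and Theorem \ref{SW}(b) and (c), we may pass to a subsequence such that $\Phi_n$ and $\Psi$ have the same coefficient in every class with $\mathcal E(Z)\le n$. The union of the supports of the differences $\Phi_n-\Psi$ then has finitely many elements below each energy level. By completeness of the coefficients, $\Phi_n(x)\to\Psi(x)$ for every chain $x$.

If $x$ is a cycle, then each $\Phi_n(x)-\Phi_1(x)$ is a boundary. The boundaries form a closed subgroup, so $\Psi(x)-\Phi_1(x)$ is a boundary as well. Hence $\Psi$ induces $HP_{sw}(X,\Omega_X,\Lambda_X)$. The same argument applies to each $\Gamma_X$ separately.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

\bibitem{C1} G. Chen, \emph{On cobordism maps on periodic Floer homology}, arXiv:1709.04270.

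\bibitem{C2} G. Chen, \emph{Cobordism maps on periodic Floer homology induced by elementary Lefschetz fibrations}, arXiv:1901.02304.

\bibitem{CGH} V. Colin, P. Ghiggini and K. Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions I}, arXiv:1208.1074.

\bibitem{G1} C. Gerig, \emph{Taming the pseudoholomorphic beasts in $\R\times(S^1\times S^2)$}, arXiv:1711.02069.

\bibitem{G2} C. Gerig, \emph{Seiberg--Witten and Gromov invariants for self-dual harmonic 2-forms}, arXiv:1809.03405.

\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. 157 (2003), 125--255.

\bibitem{H1} M. Hutchings, \emph{An index inequality for embedded pseudoholomorphic curves in symplectizations}, J. Eur. Math. Soc. 4 (2002), 313--361.

\bibitem{H2} M. Hutchings, \emph{The embedded contact homology index revisited}, CRM Proc. Lecture Notes 49 (2009), 263--297.

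\bibitem{H3} M. Hutchings, \emph{Lecture notes on embedded contact homology}, Bolyai Soc. Math. Stud. 26 (2014), 389--484.

\bibitem{H4} M. Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. 20 (2016), 1085--1126.

\bibitem{HTg} M. Hutchings and C. H. Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders I, II}, J. Symplectic Geom. 5 (2007), 43--137, and 7 (2009), 29--133.

\bibitem{HT} M. Hutchings and C. H. Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions II}, Geom. Topol. 17 (2013), 2601--2688.

\bibitem{LT} Y.-J. Lee and C. H. Taubes, \emph{Periodic Floer homology and Seiberg--Witten--Floer cohomology}, J. Symplectic Geom. 10 (2012), 81--164.

\bibitem{R} J. Rooney, \emph{Cobordism maps in embedded contact homology}, arXiv:1912.01048.

\bibitem{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992), 1303--1360.

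\bibitem{S} R. Siefring, \emph{Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008), 1631--1684.

\bibitem{T1} C. H. Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension 4}, J. Differential Geom. 44 (1996), 818--893.

\bibitem{T2} C. H. Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology I--IV}, Geom. Topol. 14 (2010), 2497--2960.

\bibitem{U} M. Usher, \emph{Spectral numbers in Floer theories}, Compos. Math. 144 (2008), 1581--1592.

\bibitem{W} C. Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010), 347--407.

\bibitem{Y} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.

\end{thebibliography}
\end{document}
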